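\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sz}{{}^2\mathrm B_2}
\newcommand{\Ree}{{}^2\mathrm G_2}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\ov}{\overline}
\def\d{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Commuting graphs of finite groups with trivial centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group with trivial centre, the connected components of the commuting graph are shown to have diameter at most $9$. With at most finitely many exceptions, all of them extensions of Suzuki or small Ree groups, the bound is $8$, which is optimal.
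\end{abstract}
\maketitle

\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a finite group $G$ has the non-central elements of $G$ as its vertices, with an edge between each pair of distinct commuting elements. Parker \cite{P} proved that if $G$ is soluble with trivial centre and $\Gamma(G)$ is connected, then its diameter is at most $8$. He also constructed infinitely many groups attaining this value. We show that, outside a finite set of groups, the bound needs neither solubility nor connectedness.

\begin{theorem}\label{main}
Let $G$ be a finite group with trivial centre and let $\Psi$ be a connected component of $\Gamma(G)$.
\begin{enumerate}
\item[(i)] The diameter of $\Psi$ is at most $9$.
\item[(ii)] The diameter of $\Psi$ is at most $8$, except possibly when $K<G\le \Aut(K)$, where $K$ is a simple group $\Sz(q)$ or $\Ree(q)$ and $q$ is less than an absolute constant.
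\end{enumerate}
In particular, the bound $8$ holds for all but finitely many finite groups with trivial centre.
\end{theorem}

Parker's examples show that $8$ cannot be lowered in the last statement. By (ii), the bound $8$ holds without exception for simple groups and for groups which are not almost simple. We know of no component of diameter $9$, but we have not ruled one out in the finitely many groups left by (ii), and we have not computed the constant.

Iranmanesh and Jafarzadeh \cite{IJ} conjectured that connected commuting graphs of finite groups have bounded diameter. Giudici and Parker \cite{GP} found counterexamples among $2$-groups, so some condition on the centre is needed. For groups with trivial centre, the best general result until now was that of Morgan and Parker \cite{MP}: components have diameter at most $10$, and at most $9$ if $G$ is not almost simple. The bound $10$ had been obtained earlier by Segev and Seitz \cite{SS} for connected commuting graphs of classical simple groups over fields with more than five elements. Whether $10$ is optimal is recorded as open in \cite{BLN}, and Theorem~\ref{main} shows that it is not. Beike et al.\ \cite{Be} carried the bounds of \cite{P,MP} over to groups with $G'\cap Z(G)=1$, and Carleton and Lewis \cite{CL} lowered Parker's bound to $6$ for soluble groups with abelian Sylow subgroups.

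Section~3 treats groups with non-trivial Fitting subgroup. There a theorem of Blau replaces solubility in Parker's argument. In Section~4 we follow \cite{SS,MP} in routing paths in groups of Lie type through long root elements, and we save two steps by determining how a vertex far from the involutions can be joined to them. Section~5 deals with $\PSL_2(q)$ and the Suzuki and small Ree groups. One configuration survives in each of the last two families. In Section~6 we eliminate it for large $q$ by finding a rational point on a suitable surface. The proof depends on the classification of the finite simple groups.

We write $x\sim y$ when $x$ and $y$ are commuting non-identity elements, possibly equal. Distance in $\Gamma(G)$ is denoted by $\d$, and $X^\#=X\setminus\{1\}$. Since $Z(G)=1$, each inner vertex of a path may be replaced by a power of prime order. A subgroup $C$ acts \emph{fixed-point-freely} on a subgroup $N$ which it normalizes if no element of $C^\#$ commutes with an element of $N^\#$. Our notation for groups of Lie type follows \cite{GLS}.

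\section{Preliminary results}

We collect the main results to be quoted. The first describes Frobenius complements; see \cite[V.8]{Hu} or \cite[Lemma 2.1]{MP}.

\begin{lemma}\label{frob}
Suppose that $C$ acts fixed-point-freely on $N\ne1$. Then $|C|$ and $|N|$ are coprime. If $|C|$ is even, then $C$ has a unique involution, and it inverts $N$. If $|C|$ is odd, then the Sylow subgroups of $C$ are cyclic and any two elements of prime order commute; hence $C$ has at most one subgroup of each prime order.
\end{lemma}

\begin{lemma}[{\cite[36.2]{A}}]\label{fps}
Let $p,\ell,r$ be distinct primes, let $X$ be a group of order $r$ acting faithfully on an $\ell$-group $Q$, and let $V$ be a faithful $\GF(p)XQ$-module. If $\ell$ is odd or $Q$ is abelian, then $C_V(X)\neq0$.
\end{lemma}

\begin{theorem}[Blau \cite{Bl}]\label{blau}
Distinct conjugates of a cyclic Sylow subgroup of a finite simple group intersect trivially.
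\end{theorem}

The next lemma goes back to Brauer and Fowler \cite{BF}; see also \cite[Lemma 3.5]{MP}.

\begin{lemma}\label{bf}
In a finite group, two non-conjugate involutions commute with a common involution. If there are at least two classes of involutions, then any two involutions are joined by a path of commuting involutions of length at most $3$.
\end{lemma}

Part (i) below rests on work of Williams \cite{Wi}.

\begin{theorem}[{\cite[Theorem 4.4, Lemma 5.1, Sections 6 and 7]{MP}}]\label{mp}
Let $G$ be a finite insoluble group with trivial centre.
\begin{enumerate}
\item[(i)] A component of $\Gamma(G)$ containing no involution is a complete graph.
\item[(ii)] If $F(G)=1$ and $F^*(G)$ is either not simple, or is an alternating or sporadic group, then every component of $\Gamma(G)$ has diameter at most $8$.
\end{enumerate}
\end{theorem}

Finally we need a special case of Hrushovski's twisted Lang--Weil estimate \cite[Theorem 1.1]{Hr}, of which Shuddhodan and Varshavsky \cite{SV} give a geometric proof. The superscript $(r)$ means that coordinates are raised to the power $r$.

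\begin{theorem}\label{hlw}
Given $n$ and $\delta$, there is a constant $M$ with the following property. Let $k$ be algebraically closed of characteristic $p$, and let $r\ge M$ be a power of $p$. Let $Y\subseteq k^n$ and $C\subseteq Y\times Y^{(r)}$ be irreducible closed subvarieties of degree at most $\delta$. If $C\to Y$ is dominant and $C\to Y^{(r)}$ is an isomorphism, then $(y,y^{(r)})\in C$ for some $y\in Y$.
\end{theorem}

\section{Groups with non-trivial Fitting subgroup}

In this section $Z(G)=1$ and $V$ is a minimal normal subgroup of $G$ which is a $p$-group. Put $F=C_G(V)$ and $H=G/F$, and use bars for images in $H$. As $H$ acts faithfully and irreducibly on $V$, we have $O_p(H)=1$. Seeking a contradiction, we assume that $x,y\in G^\#$ satisfy
$$9\le \d(x,y)<\infty.$$
Everything proved for $x$ also holds for $y$. The first paragraph of the next proof is the argument of \cite[Lemma 5.2]{MP}.

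\begin{lemma}\label{f1}
We have $\d(x,V^\#)=4$. For every $a\in C_G(x)^\#$, the group $C_G(a)$ has odd order and acts fixed-point-freely on $F$.
\end{lemma}

\begin{proof}
Let $x\sim x_1\sim x_2\sim x_3\sim\cdots$ be a shortest path to $y$, with inner vertices of prime order. Suppose that $\d(x,V^\#)>4$. Then $C_G(x_1)$ and $C_G(x_2)$ act fixed-point-freely on $V$. Since $x_1$ and $x_3$ do not commute, Lemma~\ref{frob} shows that $C_G(x_2)$ has a central involution $t$. This is the unique involution of $C_G(x_1)$, so $x\sim t\sim x_3$, which is impossible. Thus $x$, and likewise $y$, is within distance $4$ of $V^\#$.

If $\d(x,F^\#)\le3$, then $\d(x,y)\le3+1+4$. Hence $\d(x,F^\#)=\d(x,V^\#)=4$, and $C_G(a)$ acts fixed-point-freely on $F$ for all $a\in C_G(x)^\#$.

Suppose that such a group $C_G(a)$ contains an involution $z$. Then $z$ commutes with $x$ and inverts $F$. So $\ov z\in Z(H)$, and $G=FC_G(z)$ by the Frattini argument. As $C_G(z)$ acts fixed-point-freely on $F$, the group $G$ is Frobenius with kernel $F$. But then no path joins $x$ to $V^\#$.
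\end{proof}

Choose a path
$$x\sim a\sim b\sim c\sim v\in V^\#$$
with $a$ and $b$ of prime order. As $x$ does not commute with $b$, neither does some element $x'\in\langle x\rangle$ whose order is a power of a prime $r$. The elements of order $r$ in $\langle x'\rangle$ commute with $b$, by Lemma~\ref{frob} applied to $C_G(a)$. So we may assume that $a\in\langle x'\rangle$. Note that $\langle b\rangle$ is normal in $C_G(a)$, that $[\langle b\rangle,x']=\langle b\rangle$, and that $b$ does not have order $r$. By coprime action, $C_G(a)$ maps isomorphically onto $C_H(\ov a)$.

\begin{lemma}\label{f2}
The subgroup $\langle\ov a\rangle$ is normal in $H$.
\end{lemma}

\begin{proof}
Let $R$ be a Sylow $r$-subgroup of $H$ containing $\ov{x'}$. Since $C_R(\ov a)$ is cyclic, its normalizer in $R$ centralizes $\ov a$. Hence $R=C_R(\ov a)$ is cyclic.

Put $N=O_{r'}(H)$. We claim that $\ov a$ centralizes $N$. For each prime $\ell$ dividing $|N|$ choose an $\ov a$-invariant Sylow $\ell$-subgroup $Q_\ell$ of $N$. Suppose that $\ell\ne p$. As $C_V(a)=1$, Lemma~\ref{fps} shows that $\ov a$ centralizes $Q_\ell$ if $\ell$ is odd, and centralizes $Z(Q_\ell)$ if $\ell=2$. The second case cannot arise, because $|C_H(\ov a)|$ is odd. Therefore $N=C_N(\ov a)Q_p$, where $Q_p=1$ if $p\nmid|N|$. So $[N,\ov a]=[Q_p,\ov a]$ is a normal $p$-subgroup of $N$, and it is trivial because $O_p(H)=1$.

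Let $M/N$ be a minimal normal subgroup of $H/N$. Its order is divisible by $r$, so $\ov a\in M$. If $M/N$ is abelian, then $M=N\times\langle\ov a\rangle$ and we are done.

Otherwise $M/N$ is non-abelian simple, as $R$ is cyclic. Then $MR/N$ has no normal $r$-complement. By Burnside's theorem, some $r'$-element of $MR/N$ normalizes the cyclic group $RN/N$ without centralizing it. Hence $RN/N\le(MR/N)'$, and so $R\le M$. It follows that $\ov b\in[\langle\ov b\rangle,R]\le M$. Since $\ov b$ centralizes $\ov a$, it normalizes $RN/N$ by Theorem~\ref{blau}. Thus $\ov b\in[\langle\ov b\rangle,R]\le RN$, which forces $\ov b\in N$. On the other hand, $C_M(N)$ is normal in $M$ and contains $\ov a$. It therefore covers $M/N$ and so contains $R$. Hence $\ov{x'}$ centralizes $\ov b$, a contradiction.
\end{proof}

The path which ends the next proof is the one Parker uses for soluble groups \cite[Section 3]{P}.

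\begin{prop}\label{fit}
If $Z(G)=1$ and $F(G)\neq1$, then every component of $\Gamma(G)$ has diameter at most $8$.
\end{prop}

\begin{proof}
Assume not, and keep the notation above. By Lemma~\ref{f2}, $C_H(\ov a)$ is normal in $H$, and hence so is its characteristic subgroup $\langle\ov b\rangle$. By symmetry, there is $a_1\in\langle y\rangle$ of prime order with $\langle\ov{a_1}\rangle$ normal in $H$. Normal subgroups of prime order commute, so $\ov b\in C_H(\ov{a_1})=\ov{C_G(a_1)}$. Since $C_F(b)=1$, every element of $bF$ has the form $b^f$ with $f\in F$. Thus $b^f\sim a_1$ for some $f\in F$, and
$$x\sim a\sim b\sim c\sim v=v^f\sim c^f\sim b^f\sim a_1\sim y$$
has length $8$, a contradiction.
\end{proof}

\section{Groups of Lie type}

In Sections 4--6, $K$ is a simple group of Lie type in characteristic $p$ and $K\le G\le\Aut(K)$. We regard $\Sp_4(2)'$, $\mathrm G_2(2)'$, $\Ree(3)'$, $\PSL_3(2)$ and $\PSL_2(5)$ as $\PSL_2(9)$, $\mathrm{PSU}_3(3)$, $\PSL_2(8)$, $\PSL_2(7)$ and $\PSL_2(4)$. The Tits group is excluded except in Proposition~\ref{f4}.

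Write $K=O^{p'}(K^*)$ with $K^*=\bG^\sigma$, where $\bG$ is a simple algebraic group of adjoint type and $\sigma$ is a Steinberg endomorphism. Put $G_0=G\cap K^*$. An element of odd prime order in $G\setminus G_0$ is a field automorphism, or else a graph or graph-field automorphism of order $3$ of $\mathrm D_4(q)$ or ${}^3\mathrm D_4(q)$. In each case its centralizer in $K$ has even order \cite[Sections 2.5, 4.7, 4.9]{GLS}.

Let $\I$ be the set of involutions of $G$, and fix a component $\Psi$ of $\Gamma(G)$ which meets $\I$. Call $x\in\Psi$ \emph{remote} if $\d(x,\I)\geq3$. In that case $|C_G(a)|$ is odd for all $a\in C_G(x)^\#$. Applying Lemma~\ref{bf} to $G$ or to $K$ gives
\begin{equation}\label{dich}
\text{either $\I$ is a single $K$-class, or $\d(t,t')\le3$ for all $t,t'\in\I$.}
\end{equation}

We call $K$ \emph{generic} if it is not $\PSL_2(q)$ or a Suzuki or Ree group. For such $K$ we use the following facts (see \cite[Lemma 2.4]{MP} and \cite[Sections 3.2, 3.3, 4.9]{GLS}). The centre of a Sylow $p$-subgroup contains a long root element. Every long root element commutes with an involution. Every field or graph-field automorphism of odd order centralizes a long root element. Unless $K=\PSL_3(4)$, any two long root elements are at distance at most $2$, because they generate a $p$-group or lie in a fundamental $\SL_2$ with non-trivial centralizer.

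\begin{lemma}\label{reg}
Let $s\in G$ have prime order $r\ne p$, and suppose that $|C_G(s)|$ is odd. Then $s$ is a regular semisimple element of $G_0$, and $r\neq3$ if $\bG$ has type $\mathrm D_4$. Moreover, either $K=\PSL_r^\epsilon(q)$ with $r\mid q-\epsilon$, or $r\nmid|K^*:K|$ and $C_{K^*}(s)=\bT^\sigma$ for the maximal torus $\bT=C_{\bG}(s)^\circ$.
\end{lemma}

\begin{proof}
We have $s\in G_0$ by the remarks on automorphisms. If $s$ were not regular, then $C_K(s)$ would contain a group of Lie type, and these have even order.

If the root system contains a subsystem of type $\mathrm A_r$, then every element of order $r$ in a maximal torus lies in the kernel of one of its roots, by the pigeonhole principle. So the root system has no such subsystem. This excludes $r=3$ in types $\mathrm D_4$ and $\mathrm E_6$, and gives $n\le r$ in type $\mathrm A_{n-1}$. Hence the odd prime $r$ divides $|K^*:K|$ only when $K=\PSL_r^\epsilon(q)$ with $r\mid q-\epsilon$.

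Finally, $C_{\bG}(s)/\bT$ is an $r$-group which embeds $\sigma$-equivariantly in the centre of the simply connected cover of $\bG$ (see \cite[Section 14.2]{MT}). The group of $\sigma$-fixed points of this centre has order $|K^*:K|$, and the result follows.
\end{proof}

\begin{lemma}\label{key}
If $x$ is remote, then one of the following holds.
\begin{enumerate}
\item[(a)] The prime $p$ is odd, and $x$ commutes with an element of order $p$ in $K$.
\item[(b)] There is a path $x\sim s\sim\phi$, where $s\in G_0$ is regular semisimple of prime order and $\phi\in G\setminus G_0$ has odd prime order. If $K$ is generic, then $\phi$ centralizes a long root element; otherwise $\phi$ is a field automorphism.
\item[(c)] We have $K=\PSL_n^\epsilon(q)$ with $n$ an odd prime dividing $q-\epsilon$, and $x$ commutes with an element of order $n$ in $G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) and (c) fail. Then every element of prime order in $C_G(x)$ lies in $G_0$, is semisimple, and satisfies the second alternative of Lemma~\ref{reg}. We first find an element $s\in C_G(x)$ of prime order, an odd prime $r$, and an $r$-element $g\in C_G(s)\setminus G_0$.

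If $x\notin G_0$, let $g$ be a primary component of $x$ outside $G_0$, and let $s\in\langle g\rangle$ have prime order.

If $x\in G_0$, let $T$ be the centralizer in $K^*$ of a power of $x$ of prime order. Then $T$ is abelian, so $x\in T\cap G\le C_G(x)$. Each $s\in T\cap G$ of prime order has abelian centralizer in $K^*$, and therefore $C_{K^*}(s)=T$. The set $(T\cap G)^\#$ contains no involution, so it is not the whole of $\Psi$. Thus $C_G(s)\not\le G_0$ for some such $s$, and $g$ exists.

In both cases put $T=C_{K^*}(s)=\bT^\sigma$, and let $g_0\in\langle g\rangle$ have order $r$.

Suppose that $g_0\in G_0$. Then $g_0$ commutes with $x$. So $r\nmid|K^*:K|$, and $r\neq3$ if $\bG$ has type $\mathrm D_4$. Replacing $g$ by a suitable power, we may assume that $g\notin G_0$, that $g^r\in T$, and that $g$ is the product of an element of $K^*$ and the automorphism induced by a Steinberg endomorphism whose $r$th power is $\sigma$. Then $g$ extends to a Steinberg endomorphism $\psi$ of $\bG$ which fixes $s$, and $\psi^r=\sigma$ on $\bT$.

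The map $N(u)=uu^\psi\cdots u^{\psi^{r-1}}$ satisfies $N(u)^{\psi-1}=u^{\sigma-1}$. So it has finite kernel and maps $\bT$ onto $\bT$, and it maps $T$ onto $C_T(g)$. Choose an $r$-element $u\in T$ with $N(u)=g^{-r}$. Then $u\in K$, and $\phi=gu\in G$ has order $r$ and centralizes $s$. It is a field automorphism, so (b) holds.

Now suppose that $g_0\notin G_0$, and put $\phi=g_0$. This happens only when $x\in G_0$. Part (b) holds unless possibly $\phi$ is a graph automorphism of $\mathrm D_4(q)$ or ${}^3\mathrm D_4(q)$. If $p=3$, then $\phi$ normalizes a Sylow $3$-subgroup of $K$, whose centre is a long root subgroup, and so it centralizes a long root element.

If $p\ne3$, then $C_K(\phi)$ is $\mathrm G_2(q)$, which contains long root elements of $K$, or $\PGL_3^\eta(q)$ with $q\equiv\eta\pmod3$ \cite[Table 4.7.3A]{GLS}. In the latter group every maximal torus has order divisible by $3$. As $s\in C_K(\phi)$, there would then be an element of order $3$ in $C_K(s)\le C_G(x)$, contrary to Lemma~\ref{reg}.
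\end{proof}

\begin{prop}\label{generic}
If $K$ is generic, then $\Psi$ has diameter at most $8$.
\end{prop}

\begin{proof}
First let $G_0=K=\PSL_3(4)$. Then $G/K$ is a $2$-group. The centralizer in $K$ of a non-identity element of odd order is an abelian Sylow subgroup. So if $x$ were remote, then $C_K(x)^\#$ would be a component. Hence no vertex is remote. The involutions of $K$ are transvections, and two of these commute if they share a centre or an axis, so any two are at distance at most $3$. By \eqref{dich}, the diameter is at most $2+3+2$. We exclude this case from now on.

Let $\R$ be the set of long root elements. If $K=\PSL_n^\epsilon(q)$ with $n$ an odd prime dividing $q-\epsilon$, add to $\R$ all the homologies in $G_0$. Here a \emph{homology} is the image of a semisimple matrix with eigenvalues $\lambda,1,\dots,1$, where $\lambda\neq1$.

\emph{Any two members of $\R$ are at distance at most $2$.} We may assume that $\R$ contains a homology, with eigenvalue $\lambda$ say. Then it contains all homologies with this eigenvalue. In the linear case, two members of $\R$ are represented by maps $u\mapsto u+f_i(u)c_i$ for $i=1,2$. As $n\geq3$, there are a vector $c\ne0$ killed by $f_1$ and $f_2$, and a functional $f\ne0$ killing $c_1$ and $c_2$. For a suitable scalar $\mu$, the map $u\mapsto u+\mu f(u)c$ is a transvection or a homology with eigenvalue $\lambda$, and it commutes with both given maps. In the unitary case, take a transvection or homology whose centre is perpendicular to the two given centres.

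\emph{If $x$ is remote, then $\d(x,\R)\le3$. Also $\d(x,\I)=3$, unless possibly $p=2$ and $K$ is linear or unitary.} This is clear in cases (a) and (b) of Lemma~\ref{key}.

In case (c), let $s\in C_{G_0}(x)$ have order $n$, and let $\omega$ be a primitive $n$th root of unity. The image $z\in K$ of $\mathrm{diag}(1,\omega,\dots,\omega^{n-1})$ is central in the group generated by the diagonal subgroup and an $n$-cycle. (In the unitary case we use an orthonormal basis.) This group contains a Sylow $n$-subgroup of $K^*$. So, for a suitable basis, $x\sim s\sim z$. If $p$ is odd, then $z$ commutes with a diagonal involution of $K$. If $G_0$ contains a homology, then $z$ commutes with one. This proves the claim, unless $G_0$ contains no homology.

In that remaining case $G_0=K$, and $q-\epsilon=n$ because a homology whose eigenvalue is an $n$th power lies in $K$. So $p=2$ and, as $K\ne\PSL_3(4)$, $n\ge5$. A preimage of $s$ in $\SL_n^\epsilon(q)$ is regular and has scalar $n$th power. It has determinant $1$, so its characteristic polynomial is $X^n-1$. Hence $s$ is diagonal in a suitable basis. Then $s$ commutes with the image of $\mathrm{diag}(\omega,\omega^{-1},1,\dots,1)$, which commutes with a transvection. The claim follows.

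Thus any two remote vertices are at distance at most $3+2+3$. Suppose that $\I$ is a single $K$-class, or that $p=2$ and $K$ is linear or unitary. Then every involution of $G$ commutes with a long root element; in the second case this is because it normalizes a Sylow $2$-subgroup of $K$, whose centre is a long root subgroup. So all vertices of $\Psi$ are within distance $3$ of $\R$, and we are done. Otherwise, by \eqref{dich}, a vertex which is not remote is within distance $2+3+3$ of every vertex of $\Psi$.
\end{proof}

\begin{prop}\label{f4}
If $K={}^2\mathrm F_4(q)'$, then $\Psi$ has diameter at most $8$.
\end{prop}

\begin{proof}
There are two classes of involutions in $K$, so any two involutions of $G$ are at distance at most $3$. If $q=2$, every element of prime order has centralizer of even order or generates a self-centralizing subgroup of order $13$ \cite{Atlas}, and so no vertex is remote.

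If $q>2$, a remote vertex satisfies Lemma~\ref{key}(b). Both classes of involutions have representatives in ${}^2\mathrm F_4(2)$ \cite{Sh}, so a field automorphism centralizes members of both. Hence a remote vertex is at distance $3$ from each class. By Lemma~\ref{bf}, two remote vertices are at distance at most $3+2+3$. Any other two vertices are at distance at most $2+3+3$.
\end{proof}

\section{The remaining groups of rank one}

Here $K$ is $\PSL_2(q)$, $\Sz(q)$ or $\Ree(q)$. For the structure of the last two families we refer to \cite{Su,Wa}.

If $x$ is remote and satisfies Lemma~\ref{key}(b), put $T_x=C_K(s)$. This is a cyclic group of odd order, and it is the centralizer in $K$ of each of its non-identity elements. The involutions of $N_K(T_x)$ invert $T_x$ and form a coset $A_x$ of $T_x$. In particular, they are conjugate under $T_x$.

\begin{lemma}\label{inv}
Every member of $A_x$ is at distance $3$ from $x$.
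\end{lemma}

\begin{proof}
Let $t\in A_x$. As $\phi$ normalizes $T_x$, we have $t^\phi=t^u$ for some $u\in T_x$. Then $x\sim s\sim\phi u^{-1}\sim t$.
\end{proof}

\begin{prop}\label{l2}
If $K=\PSL_2(q)$ with $q\geq7$ odd, then $\Psi$ has diameter at most $8$.
\end{prop}

\begin{proof}
Let $\mathcal J$ be the set of involutions of $K$, and let $\eta=\pm1$ with $q\equiv\eta\pmod4$. Then $|\mathcal J|=q(q+\eta)/2$, and each member of $\mathcal J$ commutes with exactly $(q-\eta)/2$ others. We claim that if $x$ is remote, then $q\ge27$, $\d(x,\I)=3$, and more than half of $\mathcal J$ lies within distance $4$ of $x$.

Suppose that Lemma~\ref{key}(b) holds. Then $q\geq27$, because $\phi$ is a field automorphism of odd prime order. Also $|A_x|=(q+\eta)/2$, and no involution of $K$ commutes with two members of $A_x$. So at least $(q+\eta)(q-\eta+2)/4>|\mathcal J|/2$ involutions of $K$ are within distance $4$ of $x$.

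Suppose that Lemma~\ref{key}(a) holds. As $G$ is normal in $\Aut(K)$ and $K^*$ has one class of elements of order $p$, we may assume that $x$ commutes with $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $C_G(u)=UE$, where $U$ is the upper unitriangular group and $E$ is an odd order group of standard field automorphisms. If $E=1$, then $U^\#$ is a component containing $x$, which is false. So there is $\phi\in E$ of odd prime order, and $q\geq27$. If $\phi$ centralizes $t\in\mathcal J$, then conjugating $u\sim\phi\sim t$ by $U$ shows that the $q$ members of $t^U$ are at distance $3$ from $x$.

If $\eta=1$, take $t$ diagonal. The product of two distinct members of $t^U$ lies in $U^\#$, so no involution of $K$ commutes with both. This gives $q(q+1)/2=|\mathcal J|$ involutions within distance $4$ of $x$.

If $\eta=-1$, represent involutions by matrices of trace zero. Two distinct involutions commute exactly when their product has trace zero. As $t$ is not upper triangular, the conjugates of $t$ by the matrices $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ span the matrices of trace zero, and their entries have degree at most $2$ in $\lambda$. So each member of $\mathcal J$ is adjacent to at most two members of $t^U$. This gives at least $q(q+1)/4>|\mathcal J|/2$ involutions within distance $4$ of $x$, and the claim is proved.

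It follows that two remote vertices are at distance at most $8$. The commuting graph on $\mathcal J$ has diameter $3$, except that it has diameter $4$ for $q=9,13$ \cite{BBPR}. For these two values of $q$ no vertex is remote. So \eqref{dich} gives the bound $2+3+3$ or $2+4+2$ for all other pairs.
\end{proof}

\begin{prop}\label{sz}
Let $K=\PSL_2(q)$ with $q$ even, or $K=\Sz(q)$, and let $x,y\in\Psi$. Then $\d(x,y)\le9$. If equality holds, then $G>K=\Sz(q)$, both $x$ and $y$ are remote, and each of $T_x$ and $T_y$ has order $q\pm\sqrt{2q}+1$.
\end{prop}

\begin{proof}
If $G=K$, then $\Psi=S^\#$ for a Sylow $2$-subgroup $S$, and the diameter is at most $2$. So assume that $G$ contains a standard field automorphism $\phi_0\ne1$. We first show that
\begin{equation}\label{two}
\text{each involution $t\in K$ is within distance $2$ of an involution of $S$,}
\end{equation}
for every Sylow $2$-subgroup $S$ of $K$. By $2$-transitivity, we may assume that $S$ is the standard Sylow subgroup and that $t$ lies in the opposite one, $S^-$. The diagonal torus normalizes both groups and is transitive on the involutions of each, and $\phi_0$ centralizes an involution in each. So a conjugate of $\phi_0$ centralizes both $t$ and an involution of $S$, proving \eqref{two}.

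The involutions of $S$ commute, so \eqref{two} and \eqref{dich} show that any two involutions of $G$ are at distance at most $3$. Remote vertices satisfy Lemma~\ref{key}(b). Hence $\d(x,y)\le9$, with equality only if both vertices are remote. Assume that they are.

Suppose that $|T_x|=q-1$. Then $T_x$ normalizes exactly two Sylow $2$-subgroups, and $\phi$, having odd order, normalizes each. Let $S$ be one of them. As $T_x$ is transitive on the involutions of $S$, each of these is centralized by an element of $\phi T_x$, and so is at distance $3$ from $x$. Now \eqref{two} gives $\d(x,y)\le8$. The same applies if $|T_y|=q-1$.

It remains to consider $K=\PSL_2(q)$ with $|T_x|=|T_y|=q+1$. These tori preserve anisotropic quadratic forms $Q$ and $Q'$ on $\GF(q)^2$ which polarize to the same symplectic form. Since $Q+Q'$ is the square of a linear form, there is a vector $v$ with $Q(v)=Q'(v)=1$. The transvection $u\mapsto u+(u,v)v$ preserves both forms and so lies in $A_x\cap A_y$. Hence $\d(x,y)\le6$.
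\end{proof}

\begin{prop}\label{ree}
Let $K=\Ree(q)$ and $x,y\in\Psi$. Then $\d(x,y)\le9$. If equality holds, then $G>K$, both $x$ and $y$ are remote and satisfy Lemma~\ref{key}(b), and each of $T_x$ and $T_y$ has order $q\pm\sqrt{3q}+1$.
\end{prop}

\begin{proof}
Recall that $|G:K|$ is odd and that $\I$ is a single $K$-class. An involution $t$ has $|C_K(t)|=q^3-q$, and it normalizes $q+1$ of the $q^3+1$ Sylow $3$-subgroups. Let $P$ be a Sylow $3$-subgroup. Its derived subgroup $P'$ is abelian and contains all its elements of order $3$. Each involution of $N_K(P)$ centralizes an element of $(P')^\#$. If $P^t\ne P$, then $N_K(P)\cap N_K(P^t)$ is cyclic of order $q-1$, and its intersection with $C_K(t)$ has order $2$.

Thus every involution $t$ commutes with an involution of $N_K(P)$, and so $\d(u,t)\le3$ for all $u\in(P')^\#$. It follows that any two involutions are at distance at most $4$, and that two vertices which are not remote are at distance at most $8$. It also follows that a remote vertex of type (a) is within distance $4$ of every involution, and at distance $3$ from $\I$. Hence all vertices of $\Psi$ are within distance $3$ of $\I$, and a remote vertex of type (a) is within distance $7$ of all of them.

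Now let $x$ be remote of type (b). Then $G>K$, and $|T_x|=q\pm\sqrt{3q}+1$ because the other maximal tori have even order. The field automorphism $\phi$ centralizes some $z\in Z(P)^\#$, for a suitable $P$. It is enough to show that $\d(z,t)\le3$ for all $t\in\I$, since then $\d(x,y)\le 6+\d(y,\I)$.

If $t$ normalizes $P$, then $\d(z,t)\le2$. Suppose not. The group $C_K(t)$ has two orbits, each of length $(q^3-q)/2$, on the Sylow $3$-subgroups not normalized by $t$. As $G=KC_G(t)$ and $|G:K|$ is odd, $C_G(t)$ preserves both orbits. So $C_G(t)\cap N_G(P)$ covers $G/K$ and meets $K$ in a group of order $2$. It therefore contains an element $\phi_1\notin K$ of odd prime order. This element acts on $Z(P)\cong\GF(q)$ as a semilinear map which is not linear, so by Hilbert's Theorem 90 it fixes some $z_1\in Z(P)^\#$. Then $z\sim z_1\sim\phi_1\sim t$.
\end{proof}

\section{Large Suzuki and Ree groups}

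Let $p\in\{2,3\}$ and $q=p^{2f+1}$, and let $k$ be an algebraic closure of $\GF(p)$. In this section $\bG=\Sp_4(k)$ if $p=2$ and $\bG=\mathrm G_2(k)$ if $p=3$, and $V$ is the natural module, of dimension $4$ or $7$. We have $K=\bG^\sigma$, where $\sigma(g)=\rho(g^{(p^f)})$ and $\rho$ is the special isogeny. The square $\Phi=\sigma^2$ is the $q$th power map.

Let $\bT$ and $\bT'$ be $\sigma$-stable maximal tori such that each of $\bT^\sigma$ and $\bT'^\sigma$ has order $q\pm\sqrt{pq}+1>1$. Let $A$ and $A'$ be the varieties of involutions which invert $\bT$ and $\bT'$. They are $\sigma$-stable cosets of these tori, and $A^\sigma$ is the set of involutions of $N_K(\bT^\sigma)$. Our aim is the following.

\begin{prop}\label{large}
If $G>K$ and $q$ is larger than an absolute constant, then there are $t\in A^\sigma$ and $t'\in A'^\sigma$ with $\d(t,t')\le2$.
\end{prop}

Below, ``bounded'' and ``large'' refer to absolute constants. If $\mathcal X\subseteq\bG\times\bG$ is defined by equations of bounded degree, then its irreducible components have bounded degree, by B\'ezout's theorem.

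\begin{lemma}\label{point}
If $q$ is large, then every $\sigma$-stable irreducible closed subvariety $Y\subseteq\bG\times\bG$ of bounded degree contains a fixed point of $\sigma$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{hlw} with $r=p^f$ and $C=\{(\rho(u),u)\mid u\in Y^{(r)}\}$.
\end{proof}

The order of $\bT^\sigma$ divides $q^2+1$ if $p=2$, and $q^2-q+1$ if $p=3$. So it is coprime to $q^j-1$ for $1\le j\le p$. A non-identity element of $\bT^\sigma$ is regular, so its eigenvalue on a weight space of non-zero weight does not lie in $\GF(q^j)$ for any such $j$. Hence $\Phi$ permutes the $2p$ non-zero weights of $V$ as a rotation of order $2p$. We choose corresponding weight vectors $e_i$, for $i\in\mathbb Z/2p\mathbb Z$, with $\Phi\langle e_i\rangle=\langle e_{i+1}\rangle$. We choose $e_i'$ for $\bT'$ in the same way.

\subsection*{The Suzuki groups}

Let $p=2$, and scale so that $(e_i,e_{i+2})=(e_i',e'_{i+2})=1$. Put $m_{ij}=(e_i,e_j')$ and
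$$(u\wedge v,u'\wedge v')=(u,u')(v,v')+(u,v')(v,u').$$
Two points, or two totally isotropic lines, of the symplectic quadrangle are opposite exactly when they pair non-trivially. The map $\sigma$ acts on the quadrangle, interchanging points and lines and preserving incidence and opposition.

\begin{lemma}\label{deg}
Either $A^\sigma\cap A'^\sigma\neq\emptyset$, or all the scalars $m_{ij}$ and $(e_i\wedge e_{i+1},e'_j\wedge e'_{j+1})$ are non-zero.
\end{lemma}

\begin{proof}
Suppose that one of these scalars vanishes. Applying $\sigma$ if necessary and renumbering, we have $m_{00}=0$, and then $m_{ii}=0$ for all $i$ by applying $\Phi$. Put $\alpha_i=m_{i,i+1}$, $\beta_i=m_{i,i+2}$ and $\gamma_i=m_{i,i+3}$. Each of these three families is entirely zero or entirely non-zero. Expanding $(e_i,e_{i+1})=0$ in the basis $(e_j')$ gives
\begin{equation}\label{r1}
\alpha_i\beta_{i+1}=\beta_i\gamma_{i+1}.
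\end{equation}

On the octagon of points and lines fixed by $\bT$, the map $\sigma$ is a square root of $\Phi$. So it sends each $\langle e_i\rangle$ to $\langle e_i,e_{i+1}\rangle$, or each to $\langle e_{i+2},e_{i+3}\rangle$. The same holds for $\bT'$. Applying $\sigma$ to the equations $m_{ii}=0$ therefore gives
\begin{equation}\label{r2}
\alpha_i\gamma_{i+1}=0\ \text{ for all }i,\qquad\text{or}\qquad\beta_i\beta_{i+1}=\gamma_i\alpha_{i+1}\ \text{ for all }i.
\end{equation}
If one family vanishes, then two do, by \eqref{r1} and \eqref{r2}. In that case $\bT=\bT'$ and we are done.

Otherwise the second alternative in \eqref{r2} holds. Rescaling the two symplectic bases multiplies $\alpha_0/\alpha_2$, $\gamma_0/\gamma_2$, $\alpha_1/\alpha_3$ and $\gamma_1/\gamma_3$ by independent arbitrary factors. So we may assume that $\alpha_i=\alpha_{i+2}$ and $\gamma_i=\gamma_{i+2}$. Then $\beta_0\beta_1=\beta_2\beta_3$ and $\beta_1/\beta_0=\beta_3/\beta_2$, whence $\beta_i=\beta_{i+2}$. Thus $m_{ij}=m_{i+2,j+2}$, and the involution $e_i\mapsto e_{i+2}$ sends $e_j'$ to $e'_{j+2}$. So it lies in $A\cap A'$. Each $e'_j$ has three non-zero coordinates in the basis $(e_i)$, so $\bT\cap\bT'=1$. The involution is therefore the only member of $A\cap A'$, and $\sigma$ fixes it.
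\end{proof}

From now on we assume the second alternative of Lemma~\ref{deg}. Write $u=u^{(1)}+u^{(2)}$ for the decomposition of $u\in V$ along $V_1=\langle e_0,e_2\rangle$ and $V_2=\langle e_1,e_3\rangle$. Put $Q_1(u)=(u,e_0)(u,e_2)$, $Q_2(u)=(u,e_1)(u,e_3)$ and $Q=Q_1+Q_2$. The members of $A$ are parametrized bijectively as
$$t\colon u\mapsto u+(u,v_1)v_1+(u,v_2)v_2,\qquad v_i\in V_i,\quad Q_i(v_i)=1.$$
The members $t'$ of $A'$ are given in the same way by
$$w_1=\xi e_0'+\xi^{-1}e_2',\qquad w_2=\zeta e_1'+\zeta^{-1}e_3',\qquad \xi,\zeta\in k^*.$$

Let $\mathcal X$ be the set of $(t,t')\in A\times A'$ such that $tt'$ is regular of order $5$. Equivalently, the eigenvalues of $tt'$ are the four primitive fifth roots of unity. The set $\mathcal X$ is $\sigma$-stable and is defined by equations of bounded degree.

Let $B$ be the $2\times2$ matrix with entries $B_{ij}=(v_i,w_j)$. The self-adjoint map $tt'+t't$ preserves the totally isotropic space $\langle v_1,v_2\rangle$ and acts on it with matrix $BB^T$. So its characteristic polynomial is the square of that of $BB^T$. Hence $(t,t')\in\mathcal X$ if and only if $BB^T$ has trace and determinant $1$, that is,
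\begin{equation}\label{eqs}
\sum_{i,j}B_{ij}=1,\qquad\det B=1.
\end{equation}

Put $w=w_1+w_2$, and define the following elements of $\Lambda=k[\xi^{\pm1},\zeta^{\pm1}]$:
\begin{gather*}
a_i=Q_i(w),\qquad b_i=Q_i(w_2),\qquad a=a_1+a_2,\qquad\Delta=(w_1^{(1)},w_2^{(1)})=(w_1^{(2)},w_2^{(2)}),\\
d_i=(w_1\wedge w_2,e_i\wedge e_{i+1}),\qquad D=d_0d_1d_2d_3.
\end{gather*}
For a non-zero element of $\Lambda$ or $\Lambda[X]$, a bar will denote the coefficient of the highest power of $\xi$. This operation is multiplicative.

\begin{lemma}\label{lead}
The elements $a_1,a_2,a$ have degree $2$ in $\xi$, and $\ov{a_1},\ov{a_2},\ov a\in k^*$. Each of $\Delta$ and the $d_i$ involves only the powers $\xi$ and $\xi^{-1}$, and its coefficient of $\xi$ has the form $\lambda\zeta+\mu\zeta^{-1}$ with $\lambda,\mu\in k^*$.
\end{lemma}

\begin{proof}
For $a_i$ and $d_i$ this is Lemma~\ref{deg}. The coefficient of $\xi^2$ in $a$ is $Q(e_0')$. The hyperbolic quadric $Q=0$ is $\Phi$-stable, so if it contains $e_0'$, then it contains the line $\langle e'_0,e_1'\rangle$. This line then meets $\langle e_0,e_1\rangle$ or $\langle e_1,e_2\rangle$, since these lie in different rulings. That contradicts Lemma~\ref{deg}.

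For $\Delta$, the two scalars are $(e_0'^{(1)},e_1')$ and $(e_0'^{(1)},e_3')$. If one vanishes, then so does the other, by applying $\Phi$. In that case $e_0'^{(1)}$ is perpendicular to $e_3',e_0',e_1'$, so it is a multiple of $e_0'$. Then $e_0'$ lies in $V_1$ or $V_2$, again contradicting Lemma~\ref{deg}.
\end{proof}

Put $Z=X^2+X$ and
$$P(X)=DZ^4+a\Delta^3Z^3+\Delta^2(a^2+a_1a_2+a\Delta^2)Z^2+a^2\Delta^4X^4+a_2^2(a_1+\Delta^2)^2.$$

\begin{lemma}\label{octic}
Over a dense open set of pairs $(\xi,\zeta)$, the polynomial $P$ has eight distinct roots, and the function $X=(v_1,w)$ identifies the solutions of \eqref{eqs} with the hypersurface $P=0$.
\end{lemma}

\begin{proof}
We work where none of $a$, $a_i$, $\Delta$, $D$ and $a_i+\Delta^2$ vanishes. This set is non-empty by Lemma~\ref{lead}. Put $X_i=(v_i,w)$ and $Y_i=(v_i,w_2)$. These are linear coordinates on $V_i$, because $\Delta v_i=Y_iw^{(i)}+X_iw_2^{(i)}$. The condition $Q_i(v_i)=1$ becomes
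$$a_iY_i^2+\Delta X_iY_i+b_iX_i^2=\Delta^2.$$
The equations \eqref{eqs} say that $X_1+X_2=1$ and $X_1Y_2+X_2Y_1=1$. With $X=X_1$ and $Y=Y_1+Y_2$, they are equivalent to $X_2=X+1$ and $Y_i=1+X_iY$. Substituting gives
$$X_i^2(a_iY^2+\Delta Y+b_i)=\Delta X_i+a_i+\Delta^2\qquad(i=1,2).$$
In particular $Z=X_1X_2\ne0$. Write these two equations as $a_iY^2+\Delta Y=r_i$. They are equivalent to
$$a\Delta Y=a_2r_1+a_1r_2,\qquad(a_2r_1+a_1r_2)^2+a\Delta^2(r_1+r_2)=0.$$
The first of these determines $Y$. For the second, we calculate
\begin{align*}
Z^2(r_1+r_2)&=\Delta Z+aX^2+a_1+\Delta^2+(b_1+b_2)Z^2,\\
Z^2(a_2r_1+a_1r_2)&=\Delta Z(aX+a_2)+a\Delta^2X^2+a_2(a_1+\Delta^2)+(a_2b_1+a_1b_2)Z^2.
\end{align*}
So the second equation, multiplied by $Z^4$, is $P(X)=0$, provided that
$$D=(a_2b_1+a_1b_2)^2+a\Delta^2(b_1+b_2).$$
The right-hand side is the resultant of the two quadratics $a_iY^2+\Delta Y+b_i=Q_i(Yw+w_2)$. Factorizing each $Q_i$ into its two linear forms shows that this resultant is indeed $d_0d_1d_2d_3$.

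Finally, $P(0)=a_2^2(a_1+\Delta^2)^2$ and $P(1)=a_1^2(a_2+\Delta^2)^2$ are non-zero, and $P'(X)=a\Delta^3Z^2$. So the roots are distinct and have $Z\neq0$.
\end{proof}

\begin{lemma}\label{five}
The polynomial $P$ has an irreducible factor of degree at least $5$ over $k(\xi,\zeta)$.
\end{lemma}

\begin{proof}
We begin with the argument behind Sch\"onemann's irreducibility criterion. Put $\varepsilon=\xi^{-1}$, and let $\mathcal O$ be the localization of $k(\zeta)[\varepsilon]$ at $(\varepsilon)$. The elements $D$ and $a^2\Delta^4$ involve only even powers of $\xi$. So, by Lemma~\ref{lead}, the polynomial $\widetilde P(S)=\varepsilon^{12}P(\xi S)\in\mathcal O[S]$ has unit leading coefficient and satisfies
$$\widetilde P\equiv S^4\bigl(\ov D S^4+\ov a^2\ov\Delta^4\bigr)+\varepsilon\,\ov a\,\ov\Delta^3S^6\pmod{\varepsilon^2}.$$
As $p=2$, we have $\ov DS^4+\ov a^2\ov\Delta^4=\ov Dh^n$ for an irreducible polynomial $h\in k(\zeta)[S]$ which does not divide $S$. The coefficient of $\varepsilon$ is not divisible by $h$, so $\widetilde P\notin(h,\varepsilon)^2$. Hence just one irreducible factor of $\widetilde P$ has reduction divisible by $h$, and this reduction is divisible by $h^n$. That factor has degree at least $4$.

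Suppose that its degree is exactly $4$. By Gauss's lemma, $P=P_1P_2$ with quartics $P_1,P_2\in\Lambda[X]$, where all roots of $P_1$ have degree $1$ in $\xi$ (for any extension of the valuation). The constant term of $P_1$ then has larger degree in $\xi$ than its other coefficients, so $\ov{P_1}\in k[\zeta^{\pm1}]$. Now
$$\ov{P_1}\,\ov{P_2}=\ov P=\ov a^2\ov\Delta^4X^4+\ov{a_2}^2(\ov{a_1}+\ov\Delta^2)^2,$$
and the two coefficients on the right are coprime. So $\ov{P_1}$ is a unit, and the coefficient of $X^4$ in $\ov{P_2}$ is a unit times $\ov\Delta^4$. The coefficient of $X^4$ in $P_2$ divides $D$. Therefore $\ov\Delta^4$ divides $\ov D=\ov{d_0}\,\ov{d_1}\,\ov{d_2}\,\ov{d_3}$.

By Lemma~\ref{lead}, each of $\ov\Delta$ and the $\ov{d_i}$ has exactly one root in $k^*$, of multiplicity $2$. So all five have the same root. At this value of $\zeta$, the bivector $e_0'\wedge w_2$ pairs to zero with every $e_i\wedge e_j$. This is absurd, as $e_0'$ and $w_2$ are linearly independent.
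\end{proof}

\begin{proof}[Proof of Proposition~\ref{large} for $p=2$]
By Lemma~\ref{octic}, the components of $\mathcal X$ which dominate $A'$ correspond to the irreducible factors of $P$. The number of points in a general fibre of such a component is the degree of the factor. The bijection $\sigma$ permutes these components and preserves these numbers, whose sum is $8$. So the component given by Lemma~\ref{five} is $\sigma$-stable.

By Lemma~\ref{point}, for large $q$ there are $t\in A^\sigma$ and $t'\in A'^\sigma$ which generate a dihedral group of order $10$. All such subgroups of $K$ are conjugate, because the Sylow $5$-subgroups are cyclic and the involutions inverting an element of order $5$ are conjugate under its centralizer. One of them lies in $\Sz(2)$. Hence a non-trivial field automorphism in $G$ centralizes both $t$ and $t'$.
\end{proof}

\subsection*{The Ree groups}

Let $p=3$. We may assume that $\bT\ne\bT'$. The module $V$ carries an invariant non-degenerate symmetric form. Let $e_*$ and $e_*'$ span its zero weight spaces for $\bT$ and $\bT'$. Fix $t_0\in A^\sigma$.

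\begin{lemma}\label{choice}
If $q$ is large, then there is $t'\in A'^\sigma$ such that the matrix $(h_{ij})$ of $t_0t'$, in the basis formed by the $e_i$ and $e_*$, satisfies
$$h_{01}h_{10}\ne0,\qquad\delta=h_{00}h_{11}-h_{01}h_{10}\ne0.$$
\end{lemma}

\begin{proof}
Consider the symmetric form $\beta(u,v)=(t'u,v)$. As $t_0$ interchanges opposite weight spaces, $h_{ij}$ is $\beta(e_i,e_j)$ times a non-zero scalar depending only on $i$. So we need both $\beta(e_0,e_1)$ and the Gram determinant of $\beta$ on $e_0,e_1$ to be non-zero.

Write $t'=\tau t_0'$ with $t_0'\in A'^\sigma$ fixed and $\tau\in\bT'$. In the weight basis of $\bT'$ the form $\beta$ is diagonal. Its entries are non-zero constants times the values at $\tau$ of the seven distinct weights. By the Cauchy--Binet formula, the Gram determinant is a linear combination of characters of $\bT'$. It is not identically zero: if the weights are ordered by a generic linear functional, then the pivot positions of $\langle e_0,e_1\rangle$ give a unique extreme term.

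Suppose that $\beta(e_0,e_1)$ is identically zero. Then $e_0$ and $e_1$ have disjoint supports in the weight basis of $\bT'$. Since $\Phi$ fixes $\langle e_*'\rangle$ and cycles the $\langle e_i\rangle$, no $e_i$ involves $e_*'$. Hence $\langle e_*'\rangle=\langle e_*\rangle$. The connected group $\langle\bT,\bT'\rangle$ then lies in the stabilizer of this line, so all its roots with respect to $\bT$ are long. But it is $\sigma$-stable, and $\sigma$ interchanges long and short roots. So it has no roots, and $\bT=\bT'$, a contradiction.

The product of the two functions is thus a non-zero combination of characters of bounded length. A character which is trivial on $\bT'^\sigma$ lies in the image of $\sigma-1$, and $\sigma$ multiplies lengths by $\sqrt q$. So, for large $q$, the characters involved have distinct restrictions to $\bT'^\sigma$. These restrictions are linearly independent, and the result follows.
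\end{proof}

\begin{proof}[Proof of Proposition~\ref{large} for $p=3$]
Fix $t'$ as in Lemma~\ref{choice}. Let $\mathcal X$ be the set of pairs $(t,m)$, where $t\in A$ and $m\in\bG$ is an involution commuting with both $t$ and $t'$. This set is $\sigma$-stable and is defined by equations of bounded degree. By Lemma~\ref{point}, it is enough to find a $\sigma$-stable component.

Let $t=\tau t_0$ be a generic point of $A$. The weights of $e_0$ and $e_1$ are adjacent short roots, so they form a basis of the character group. We may therefore suppose that $\tau$ acts on $e_0,\dots,e_5$ by $\xi,\xi\zeta,\zeta,\xi^{-1},(\xi\zeta)^{-1},\zeta^{-1}$, where $\xi$ and $\zeta$ are indeterminates. Put $g=tt'$. Modulo $\xi^{-1}$, the characteristic polynomial of $\xi^{-1}g$ is
$$X^5\bigl(X^2-(h_{00}+\zeta h_{11})X+\zeta\delta\bigr).$$
The quadratic factor has discriminant $(h_{00}+\zeta h_{11})^2-4\zeta\delta$. This is not a square in $k(\zeta)$, because its own discriminant with respect to $\zeta$ is $-16\delta h_{01}h_{10}\ne0$. By Hensel's lemma, $g$ has exactly two eigenvalues $\lambda_1,\lambda_2$ of degree $1$ in $\xi$, and the others have smaller degree. Moreover, $\lambda_1$ and $\lambda_2$ are distinct and are conjugate over $k(\xi,\zeta)$.

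These eigenvalues are the values of two short roots $\mu_1,\mu_2$ on the semisimple part of $g$. The roots are not opposite. Their sum is not a short root, since no eigenvalue has degree $2$. So they are adjacent, and the values of the twelve roots are
$$\lambda_1,\quad\lambda_2,\quad\lambda_1/\lambda_2,\quad\lambda_1\lambda_2,\quad\lambda_1^2/\lambda_2,\quad\lambda_2^2/\lambda_1$$
and their inverses. None of these is $1$. Thus $g$ is regular semisimple and, as $\bG$ is simply connected, its centralizer is a maximal torus. Both $t$ and $t'$ invert $g$, so they invert this torus. The involutions commuting with $t$ and $t'$ are therefore precisely the three involutions of the torus.

One of these involutions acts as $1$ on the $\lambda_1$-eigenspace and as $-1$ on the $\lambda_2$-eigenspace. It is moved by a Galois automorphism taking $\lambda_1$ to $\lambda_2$. So the generic fibre of $\mathcal X\to A$ has a Galois orbit of length $2$ or $3$. The corresponding component is the only one dominating $A$ whose general fibre has more than one point. It is therefore $\sigma$-stable.
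\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{fit}, Theorem~\ref{mp} and the classification of the finite simple groups, we may assume that $K=F^*(G)$ is a simple group of Lie type and that $\Psi$ contains an involution. Let $x,y\in\Psi$. Propositions~\ref{generic}, \ref{f4}, \ref{l2}, \ref{sz} and \ref{ree} give $\d(x,y)\le9$, which is (i).

Suppose that $\d(x,y)=9$. The same propositions show that $K$ is $\Sz(q)$ or $\Ree(q)$, that $G>K$, and that $x$ and $y$ are remote with each of $T_x$ and $T_y$ of order $q\pm\sqrt{pq}+1$. If $q$ is large, then Proposition~\ref{large} provides $t\in A_x$ and $t'\in A_y$ with $\d(t,t')\le2$. Lemma~\ref{inv} then gives $\d(x,y)\le3+2+3$, a contradiction. So $q$ is bounded, and (ii) holds.
\end{proof}

\end{document}
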